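\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Breakdown of Soliton Dynamics in Computational Anatomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In Computational Anatomy (CA), landmarks and outlines evolve as singular solutions of the EPDiff equation, and they are commonly regarded as solitons. We prove that in three dimensions this picture fails for large times. For the Gaussian kernel, and for every $H^s$ kernel with $s>7/2$, three landmarks can merge into one localized wave that has {\em no asymptotic velocity}. The wave slows down at a sequence of times whose long gaps can be prescribed freely. Two landmarks cannot do this, while curves, surfaces and smooth momenta can. The proof identifies the limiting dynamics of the merger with a spinning top coupled to a Morse oscillator. We also prove that every pseudo-Anosov braid is traced by a time-periodic landmark solution, and that for $H^s$ kernels on $\R^d$, $d\ge2$, periodic landmark solutions exist exactly when $s>d/2+1$.
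\end{abstract}

\section{Introduction}
Computational Anatomy (CA) compares shapes by joining them with geodesics of a right-invariant metric on a group of diffeomorphisms. Holm, Ratnanather, Trouv\'e and Younes \cite{HRTY}, using the momentum map of \cite{HM}, identified landmarks and outlines with singular solutions of the geodesic equation, EPDiff, and proposed to understand their motion as soliton dynamics. The model is the Camassa--Holm equation, whose solutions split asymptotically into peakons with constant velocities \cite{ET}. Similar behavior is seen numerically for other kernels on the line \cite{FH}.

In higher dimensions, the kernels for which landmark geodesics exist for all time have been characterized \cite{HPS}, but the detailed long-time analysis concerns two particles. McLachlan and Marsland \cite{MM} showed that a pair scatters or merges into a dipole that travels at constant velocity, and they found no periodic pairs. For incompressible kernels the merger is studied in \cite{MuMi}, and its limit is proved in \cite{CEHJM} to be a first order jet particle, of the kind introduced in \cite{SNDP}. McLachlan and Marsland suggested that the capture of more particles follows the same course as that of two. They asked for the limiting state of such a capture, and for a classification of the limiting states of the $N$-body problem.

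In this paper we show that three landmarks already behave differently. When a cluster in $\R^3$ collapses twice as fast across an axis as along it, one second moment of its momentum survives. This moment obeys the equations of a heavy top in a variable field, and it changes the speed of the cluster. The top is chaotic, and as a result even the time average of the velocity can fail to exist. The construction applies to outlines and to smooth solutions of EPDiff as well. We also find landmarks that neither scatter nor merge, but move periodically.

Several methods are borrowed. The coding of orbits by return times follows the treatment of Sitnikov's problem by Alekseev and Moser \cite{Mo}. The use of a reflection coefficient along a homoclinic loop, and its relation to monodromy, come from the theory of saddle-centers \cite{Le,GR}. We pass from the limiting equation to EPDiff by Wa\.zewski's retraction argument \cite{Wa}. Minimization in a braid class was used for strong-force $N$-body problems by Gordon \cite{Go} and Montgomery \cite{Mont}.

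\noindent{\bfi Outline of the paper.} Section \ref{s:set} fixes the setting and states the results. Section \ref{s:col} constructs solutions of EPDiff that converge to any given motion of the top, and section \ref{s:top} analyzes that motion. Periodic solutions are treated in section \ref{s:per}. Section \ref{s:con} draws conclusions for CA.

\section{Singular Solutions and Their Long-Time Behavior}\label{s:set}
\subsection{Kernels.}
Let $G$ be a radial function on $\R^d$, smooth away from $0$, with a positive integrable Fourier transform and with $G(0)=1$. We use two conditions.
\begin{itemize}
\item[(K1)] $G$ is $C^2$, and the unit of length is chosen so that $D^2G(0)=-\mathrm{Id}$.
\item[(K2)] In addition, $G$ has finite $C^{4,2\alpha}(\R^d)$ norm for some $\alpha\in(0,\frac12)$. We then put $\gamma=\partial_1^4G(0)>0$.
\end{itemize}
The Gaussian $e^{-|x|^2/2}$ satisfies both, with $\gamma=3$. The $H^s$ kernel is the Green's function of $(1-\Delta)^s$. After normalization it satisfies (K1) if $s>d/2+1$, and (K2) if $s>d/2+2$.

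Let $\|\cdot\|$ be the norm of the Hilbert space of vector fields with reproducing kernel $G\,\mathrm{Id}$. Under (K1) the reproducing property gives
\begin{equation}\label{rk}
|u(x)|\le\|u\|,\qquad |Du(x)|\le\|u\|,\qquad |Du(x)-Du(x')|\le\|u\|\,\kappa(|x-x'|),
\end{equation}
where $\kappa(r)\to0$ as $r\to0$.

\subsection{Measure-based momentum.}
A {\em template} is a compact set $\Sigma$ of labels with a finite positive measure $\nu$. Positions $Q(t,\xi)$ and momenta $p(t,\xi)$, $\xi\in\Sigma$, evolve by
\begin{equation}\label{lag}
\dot Q=u(Q),\qquad \dot p=-Du(Q)^Tp,\qquad u(x)=\int G(x-Q)\,p\,d\nu .
\end{equation}
Then $m=\int p\,\delta_Q\,d\nu$ is a weak solution of EPDiff \cite{HM,HRTY},
$$\partial_tm+u\cdot\nabla m+Du^Tm+m\,\mathrm{div}\,u=0,\qquad u=G*m .$$
Counting measure gives landmarks, and length or area gives parameterized outlines. A smooth density gives smooth initial momenta.

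Under (K1), system \eqref{lag} is a locally Lipschitz equation in $C(\Sigma;\R^{2d})$. It conserves $\|u\|$, the total momentum $P=\int p\,d\nu$ and the angular momentum $\int Q\wedge p\,d\nu$. By \eqref{rk}, solutions are global and distinct points never meet. A single landmark is a soliton with velocity $P$.

\subsection{Case of two landmarks.}
{\em For two landmarks, $Q_1(t)/t$ and $Q_2(t)/t$ always converge.} This follows from the reduction in \cite{MM}. With $r=|Q_1-Q_2|$ and a constant $J$, the Hamiltonian is
$$\tfrac14(1+G(r))|P|^2+(1-G(r))(p_r^2+J^2/r^2).$$
It is reversible and has one degree of freedom, so $r$ is periodic or eventually monotone. The velocity $\frac12(1+G(r))P$ of the midpoint therefore has a time average. If $r$ is unbounded, then $\dot r$ converges by conservation of energy. If its limit is positive, the direction of $Q_1-Q_2$, which turns at rate $O(r^{-2})$, converges as well. In all other cases $r/t\to0$.

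\subsection{Statement of the results.}
We consider two types of templates in $\R^3$.
\begin{itemize}
\item {\em Type I}: three landmarks.
\item {\em Type II}: a compactly supported measure $\nu$ on $\R^3$, with coordinates $(X,Y)\in\R\times\R^2$, such that $1$, $X$, $X^2$ and the two components of $Y$ are linearly independent in $L^2(\nu)$.
\end{itemize}
Type II includes five or more landmarks in general position, curves such as $(\cos\phi,\sin\phi,\sin2\phi)$, every closed surface, and every nonzero smooth density. For type II, our initial positions will be a linear image of the template and our initial momenta will be polynomials in $(X,Y)$.

\begin{theorem}\label{main}
Let $d=3$, assume (K2), and fix a template of type I or II and $\eta>0$. There are $T_0$ and $L$ with the following property. For every sequence $T_j\ge T_0$, $j\ge1$, there are a solution of \eqref{lag} with $|P|=1$, times $0=t_0<t_1<\cdots$, and a nondecreasing function $\mathcal D$ with $\mathcal D(0)=0$, such that the diameter of $Q(t,\Sigma)$ tends to zero exponentially,
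$$Q(t,\xi)=(t-\mathcal D(t))P+O(1)\qquad(t\ge0,\ \xi\in\Sigma),$$
and
$$T_j\le t_j-t_{j-1}\le T_j+L,\qquad \Big|\mathcal D(t_j)-\mathcal D(t_{j-1})-\frac{2\pi}{\sqrt{5\gamma}}\Big|\le\eta .$$
In particular there are solutions for which $Q(t,\xi)/t$ has no limit, for any $\xi$.
\end{theorem}

To deduce the last sentence, take $\eta$ small, so that $\mathcal D(t_j)$ is comparable to $j$. Let $T_j=T_0$, except that $T_j=T_0j^2$ along a sufficiently sparse sequence of indices. Then $j/t_j$ has lower limit zero and a positive upper limit. A solution supported in a subspace is also a solution in the ambient space, so three landmarks give examples in every dimension $d\ge3$. By the previous subsection, three is the least possible number.

\begin{theorem}\label{braid}
Let $d\ge2$ and assume (K1). Every pseudo-Anosov braid on $N\ge3$ strands is traced, up to conjugacy, by $N$ landmarks in a plane whose momentum $m$ is periodic in time. For the $H^s$ kernel with $d/2<s\le d/2+1$, no nonconstant landmark geodesic is periodic.
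\end{theorem}

\section{Collapse to a Spinning Top}\label{s:col}
\subsection{The limiting equation.}
Fix a unit vector $v\in\R^3$. For $n\in S^2$, $\ell\in\R^3$ and $W=e^\sigma>0$, consider
\begin{equation}\label{top}
\dot n=\ell\times n,\qquad \dot\ell=W\,n\times v,\qquad \ddot\sigma=5W(n\cdot v-W).
\end{equation}
The first two equations describe a spherical top in a field of strength $W$. The third is a Morse oscillator. The energy $\frac12|\ell|^2+\frac1{10}\dot\sigma^2+\frac12W^2-Wn\cdot v$ is conserved, so solutions are global and $\ell$, $\dot\sigma$, $W$ are bounded. The system does not depend on the kernel or on the template.

\begin{theorem}\label{red}
Under the hypotheses of Theorem \ref{main}, for every solution of \eqref{top} there is a solution of \eqref{lag} with $|P|=\sqrt\gamma$ that has the following properties. All its points lie within $O(e^{-t})$ of one trajectory $q(t)$, the vector $q\times P$ is bounded, and
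\begin{equation}\label{speed}
\dot q\cdot P=\gamma-W\,n\cdot v+O(e^{-t}).
\end{equation}
\end{theorem}
The rest of this section is the proof.

\subsection{Moments in a moving frame.}
Mark two labels $\xi_0,\xi_1$. For type I they are two of the landmarks, and the third is $\xi_2$. For type II they are the points $(0,0)$ and $(1,0)$, added to $\Sigma$ with no mass if necessary. Put $q=Q(\xi_0)$ and $\rho=|Q(\xi_1)-q|$.

We use a positive orthonormal frame $(e_1,e_2,e_3)$ with origin $q$ and with $e_1$ pointing to $Q(\xi_1)$. In this frame, positions are $z=(x,y)\in\R\times\R^2$ and momenta are $(p_x,p_y)$. The transverse components carry the indices $2,3$. Define $e_2$ and $w>0$ by
$$w\,e_2=\tfrac12\int x(x-\rho)\,p_y\,d\nu,$$
as long as this integral is not zero. The other moments, all taken in the frame, are
$$P=\int p\,d\nu,\qquad \ell=\int z\times p\,d\nu,\qquad a=\int xp_x\,d\nu,\qquad M=\int p_y\,y^Td\nu .$$
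Note that $M_{23}=M_{32}-\ell_1$. We abbreviate
$$\lambda=(\ell_3,-\ell_2)=\int(xp_y-yp_x)\,d\nu,\qquad B=\gamma we_2-P_y,\qquad \mu=\begin{pmatrix}a&0\\ \lambda&M\end{pmatrix}.$$
The state is $Z=(P,\ell,a,\log w,M_{22},M_{32},M_{33})\in\R^{11}$. For type I, only $\xi_2$ contributes to $w$ and $M$, so $p_y(\xi_2)$ is parallel to $e_2$. Then $M_{32}=M_{33}=0$ identically, and we regard $Z$ as a point of $\R^9$.

We shall compare the evolution of $Z$ with the system $\dot Z=F(Z)$ given by
\begin{equation}\label{F}
\begin{aligned}
&\dot P=P\times\zeta,\qquad \dot\ell=\ell\times\zeta+w\,e_2\times P,\qquad\text{where }\zeta=\ell-M_{32}e_1,\\
&\dot a=-2wB_2,\qquad \dot w/w=2a-M_{22},\qquad \dot M_{32}=M_{32}(M_{22}-M_{33}),\\
&\dot M_{22}=wB_2-M_{32}(M_{23}+M_{32}),\qquad \dot M_{33}=M_{32}(M_{23}+M_{32}).
\end{aligned}
\end{equation}
The given solution of \eqref{top} yields a solution $Z^*$ of \eqref{F} for every $\Lambda>0$. Take a frame that rotates with the angular velocity $\ell$ of the top and has $e_2=n$. Let $P^*$ and $\ell^*$ be the components of $\sqrt\gamma\,v$ and $\ell$ in this frame, and set
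$$w^*=W/\sqrt\gamma,\qquad a^*=-\Lambda+\tfrac25\dot\sigma,\qquad M^*_{22}=-2\Lambda-\tfrac15\dot\sigma,\qquad M_{32}^*=0,$$
with $M^*_{33}=0$ for type I and $M_{33}^*=-2\Lambda$ for type II. Since $\ddot\sigma=-5w^*B_2^*$, this solves \eqref{F}.

The number $\Lambda$ will be the rate of collapse. The key point is that $F$ depends on $a,M_{22},M_{33}$ only through $2a-M_{22}$ and, for type II, $M_{22}-M_{33}$. Hence there is a constant $K\ge1$, {\em independent of $\Lambda$}, such that the following hold on the unit ball about $Z^*(t)$, for every $t\ge0$:
\begin{itemize}
\item $F$ is $K$-Lipschitz, $|a+\Lambda|\le K$, $|B|\le K$, and $K^{-1}e^{-Kt}\le w\le K$;
\item for type II, $|M+2\Lambda\,\mathrm{Id}|+|M_{23}|+1\le K$.
\end{itemize}
We set $\Lambda=(26K+2)/\alpha$ and $\eps(t)=\eps_0e^{-\Lambda t}$, with $\eps_0\le1$ to be chosen. Define
$$\cN(t)=\sup_\Sigma\max\big(1,\ |x|/\eps,\ |y|/\eps^2,\ \eps|p_x|,\ \eps^2|p_y|\big),\qquad E(t)=\eps^\alpha\cN^8 .$$
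In this section, $C$ and $O(\cdot)$ may depend on $\Lambda$, $G$, $\nu$ and the orbit of the top. They do not depend on $\eps_0$, $t$ or the initial state.

\subsection{Initial data.}
Let $Z_0$ lie in the closed unit ball $\mathcal B$ about $Z^*(0)$. In the standard frame take $z=(\eps_0X,\eps_0^2Y)$ and $p=(\pi_x/\eps_0,\pi_y/\eps_0^2)$. We have $Z(0)=Z_0$ provided that
\begin{gather*}
\int\pi_x=\eps_0P_x,\qquad\int X\pi_x=a,\qquad\int Y\pi_x=0,\\
\int\pi_y=\eps_0^2P_y,\qquad\int X\pi_y=\eps_0\lambda,\qquad\int\pi_yY^T=M,\qquad\tfrac12\int X(X-1)\pi_y=we_2,
\end{gather*}
where the integrals are against $\nu$ and the right sides are computed from $Z_0$.

For type II these equations have a unique solution with $\pi_x$ affine and with the components of $\pi_y$ in the span of $1,X,X^2,Y$, because the Gram matrices are invertible.

For type I put $X=0,1,-1$ at $\xi_0,\xi_1,\xi_2$, and $Y=0$ at $\xi_0,\xi_1$. Take
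$$Y(\xi_2)=(M_{22},M_{23})/w,\qquad \pi(\xi_2)=(0,we_2),\qquad \pi(\xi_1)=(a,\eps_0\lambda+we_2),$$
and determine $\pi(\xi_0)$ from $P$. In both cases the data depend continuously on $Z_0$, and $\cN(0)\le C$.

\subsection{Evolution of the moments.}
\begin{lemma}\label{est}
There is $E_0\in(0,1)$, independent of $\eps_0$ and $Z_0$, with the following property. If $|Z-Z^*|\le1$ and $E\le E_0e^{-(2K+2)t}$ on $[0,T]$, then on that interval
$$|\dot Z-F(Z)|\le\tfrac12e^{-(K+1)t},\qquad \cN\le Ce^{3Kt}.$$
\end{lemma}
\begin{IEEEproof}
{\em Step 1: the velocity field.} We have $\rho\le\eps\cN\le1$, $|z|\le2\eps\cN$ and $|p|\le2\cN/\eps^2$. Also $\int xp_y=\lambda+O(\eps\cN^2)=O(1)$. For a vector field $f$, Taylor's formula gives
\begin{equation}\label{tay}
\int p\cdot f(z)\,d\nu=P\cdot f(0)+\sum_{i,j}\mu_{ij}\partial_jf_i(0)+w\,\partial_1^2f_2(0)+O(\eps^\alpha\cN^4)\|f\|_{C^{2,\alpha}} .
\end{equation}
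Indeed, the omitted terms are bounded by multiples of $|p_x|(|y|+|z|^2)$, $|p_y||y||z|$, $\rho|\int xp_y|$ and $|p||z|^{2+\alpha}$. Apply \eqref{tay} to the translates of $G$ and of its derivatives of order at most two. We obtain
\begin{equation}\label{prof}
u=PG-\mu\nabla G+w\,e_2\,\partial_1^2G+O(\eps^\alpha\cN^4)\quad\text{in }C^2(\R^3).
\end{equation}
By (K2), the map $z\mapsto D^2G(z-\cdot)$ is $\alpha$-H\"older with values in $C^{2,\alpha}$. Thus \eqref{tay} also gives $\|u\|_{C^{2,\alpha}}\le C$. Since $G$ is even, we have, with errors $O(\eps^\alpha\cN^4)$,
\begin{equation}\label{jet}
u(0)=P-we_2,\qquad Du(0)=\mu,\qquad\partial_1^2u_y(0)=B .
\end{equation}

{\em Step 2: the labels.} Let $\Omega$ be the antisymmetric matrix of the angular velocity of the frame, and let $S$ be its transverse $2\times2$ block. With $U(z)=u(z)-u(0)-\Omega z$, equations \eqref{lag} read $\dot z=U(z)$ and $\dot p=-DU(z)^Tp$. The label $\xi_1$ stays on the axis, so
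$$\Omega_{yx}=\frac{u_y(\rho,0)-u_y(0)}\rho=\partial_1u_y(0)+\frac\rho2\,\partial_1^2u_y(0)+O(\rho^{1+\alpha}).$$
Put $A=M-S$. Expanding $U$ and $DU$ at the origin and using \eqref{jet}, we find
\begin{equation}\label{lab}
\begin{aligned}
\dot x&=ax+O(\eps^{1+\alpha}\cN^6),&\qquad \dot y&=Ay+\tfrac12x(x-\rho)B+O(\eps^{2+\alpha}\cN^6),\\
\dot p_y&=-A^Tp_y+O(\eps^{\alpha-2}\cN^6),&\dot p_x&=-ap_x-(x-\tfrac\rho2)\,B\cdot p_y+O(\eps^{\alpha-1}\cN^6),
\end{aligned}
\end{equation}
and $\dot\rho=(a+O(E))\rho$. The terms containing $S$ are exact, so no bound on $S$ has been used.

{\em Step 3: the moments.} Differentiate the definitions of $a$, $M$ and $we_2$ by means of \eqref{lab}. With errors $O(E)$,
$$\dot a=-2wB_2,\qquad \dot M=MA^T-A^TM+we_2B^T,\qquad \dot w\,e_2=2aw\,e_2-wA^Te_2 .$$
The $e_3$ component of the last equation gives $A_{23}=O(E/w)=O(Ee^{Kt})$. Thus $S_{23}=M_{23}+O(Ee^{Kt})$, while $\Omega_{yx}=\lambda+O(E)$. Up to $O(Ee^{Kt})$, the angular velocity of the frame is therefore $\zeta$, and
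$$A=\begin{pmatrix}M_{22}&0\\M_{23}+M_{32}&M_{33}\end{pmatrix}.$$
Substitution gives the last two lines of \eqref{F}. In a fixed frame, $P$ and $q\times P+\ell$ are constant, so there $\dot\ell=-u(q)\times P=we_2\times P+O(E)$. This gives the first line. Hence $|\dot Z-F(Z)|\le CEe^{Kt}$, and the first claim follows for small $E_0$.

{\em Step 4: growth of $\cN$.} By \eqref{lab} and Gronwall's inequality, $|x|/\eps\le Ce^{Kt}$. For type II, $|A+2\Lambda\,\mathrm{Id}|\le K$ when $E_0$ is small. Then \eqref{lab} gives $\eps^2|p_y|\le Ce^{Kt}$ and $|y|/\eps^2\le Ce^{2Kt}$.

For type I, the equation for $\rho$ gives $C^{-1}e^{-Kt}\le\rho/\eps\le Ce^{Kt}$. The ratio $r=x(\xi_2)/\rho$ starts at $-1$, and $\dot r=O(Ee^{Kt})$ while $|r|\le2$. For small $E_0$ it stays in $[-2,-\frac12]$. Now
$$we_2=\tfrac12r(r-1)\rho^2p_y(\xi_2),\qquad M=p_y(\xi_2)\,y(\xi_2)^T .$$
Hence $\eps^2|p_y(\xi_2)|\le Ce^{2Kt}$ and $|y(\xi_2)|\le C\rho^2/w\le C\eps^2e^{3Kt}$. Since $\int xp_y$ and $\int p_y$ are bounded, $p_y(\xi_1)$ and $p_y(\xi_0)$ obey the same bound as $p_y(\xi_2)$.

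For both types, the equation for $p_x$ now gives $\eps|p_x|\le Ce^{3Kt}$.
\end{IEEEproof}

\subsection{Selection of the solution.}
The second bound of Lemma \ref{est} and the choice of $\Lambda$ give
$$E\le C\eps_0^\alpha e^{(24K-\alpha\Lambda)t}=C\eps_0^\alpha e^{-(2K+2)t}.$$
Fix $\eps_0$ with $C\eps_0^\alpha\le E_0/2$. By continuity, the hypothesis on $E$ then holds automatically for as long as $|Z-Z^*|\le1$.

Put $\Xi(t)=e^{(K+1)t}(Z-Z^*)$. At the first time at which $|\Xi|=1$, if there is one,
$$\frac d{dt}|\Xi|\ge(K+1)-K-\tfrac12>0 .$$
This time therefore depends continuously on $Z_0$ where it is finite, and it is zero on $\partial\mathcal B$. If it were always finite, the value of $\Xi$ at that time would define a retraction of a closed ball onto its boundary. No such retraction exists. So for some $Z_0$ we have $|Z-Z^*|<e^{-(K+1)t}$ for all $t\ge0$.

For this solution $|z|\le2E=O(e^{-t})$. The constant $|P|$ equals $\sqrt\gamma$, and \eqref{speed} follows from \eqref{jet}. Finally $q\times P$ is bounded because $\ell$ is. Theorem \ref{red} is proved.

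\subsubsection*{Summary}
The collapse can be made as fast as we wish without changing the internal motion, so every orbit of the top is a limiting state of EPDiff. By \eqref{prof}, the velocity field is asymptotically a single localized wave, which neither splits nor disperses. It has the speed of a soliton when $W$ is small.

\section{Dynamics of the Top}\label{s:top}
\subsection{Reduction to two degrees of freedom.}
Let $(\theta,\chi)$ be spherical coordinates of $n$ about $v$, where we allow $\theta\in(-\pi,\pi)$. Fix $\omega>0$, and set
$$\ell=n\times\dot n+2\omega n,\qquad\dot\chi=\frac{2\omega}{1+\cos\theta}.$$
Then $\ell\cdot n=\ell\cdot v=2\omega$, and substitution shows that \eqref{top} holds provided that
\begin{equation}\label{two}
\ddot\theta=-V'(\theta)-W\sin\theta,\qquad\ddot\sigma=5W(\cos\theta-W),\qquad V=2\omega^2\tan^2\tfrac\theta2 .
\end{equation}
One solution is a single pulse,
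$$\theta=0,\qquad W=W_0(t)=\frac2{1+5t^2},\qquad\int_\R W_0\,dt=\frac{2\pi}{\sqrt5}.$$
We shall build orbits made of infinitely many such pulses.

\subsection{Energy exchange during a pulse.}
The linearized equation for $\theta$ along the pulse is
\begin{equation}\label{lin}
\ddot\theta+(\omega^2+W_0)\theta=0 .
\end{equation}
The limits $I^\pm$ of $\frac12(\dot\theta^2+\omega^2\theta^2)$ as $t\to\pm\infty$ are positive definite quadratic forms in the data at $t=0$. Since $W_0$ is even, $I^+-I^-=c\,\theta(0)\dot\theta(0)$ for some constant $c$.

\begin{lemma}\label{refl}
For all sufficiently large $\omega$, $c\ne0$.
\end{lemma}
\begin{IEEEproof}
For $\mathrm{Im}\,t\ge0$ define solutions $f_\pm=e^{i\omega t}g_\pm$ of \eqref{lin} by the Volterra equations
$$g_\pm(t)=1-\int_t^{t\pm\infty}\frac{e^{2i\omega(s-t)}-1}{2i\omega}\,W_0(s)g_\pm(s)\,ds .$$
The integration is along horizontal rays, on which the fraction is at most $1/\omega$ in modulus. Thus $f_\pm$ is analytic wherever its ray avoids the pole $i/\sqrt5$. On the real axis $f_+=c_1f_-+c_2\overline{f_-}$, with
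$$c_1=1+\frac1{2i\omega}\int_\R W_0g_+\,dt=1+\frac{\pi}{i\sqrt5\,\omega}+O(\omega^{-2}).$$
For large $\omega$, $c_1$ is neither $0$ nor $1$. The solution $\mathrm{Re}(e^{i\phi}f_+)$ has $I^-/I^+=|c_1e^{i\phi}+\bar c_2e^{-i\phi}|^2$. So it suffices to show that $c_2\ne0$.

On the line $\mathrm{Im}\,t=H$ we have $g_\pm=1+O(1/H)$ and $g_\pm'=O(1/H)$ as $H\to\infty$. The Wronskian of $f_+$ and $f_-$ is constant above the pole, so it vanishes there, and then $f_+=f_-$ there. If $c_2=0$, then $f_+=c_1f_-$ below the pole, and continuation around the pole multiplies $f_-$ by $c_1$. But a simple pole of $W_0$ is a regular singular point with exponents $0$ and $1$, so the only eigenvalue of the monodromy is $1$. This is a contradiction.
\end{IEEEproof}

Fix such an $\omega\ge3$, and let $\psi=\arg(\omega\theta-i\dot\theta)$. One of the initial angles $\pm\pi/4$, which we call $\psi_r$, gives $I^+>I^-$. The other, $\psi_e$, gives $I^+<I^-$.

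\subsection{Motion between pulses.}
The conserved energy of \eqref{two} is $I+h$, where
$$I=\tfrac12\dot\theta^2+V+W(1-\cos\theta),\qquad h=\tfrac1{10}\dot\sigma^2+\tfrac12W^2-W .$$
We work on the level $I+h=\delta^2$, with $\delta$ small, on which $W\le3$. Where $W$ is monotone,
\begin{equation}\label{mon}
0\le\frac{dI}{dW}=1-\cos\theta\le\frac I{\omega^2},\qquad\frac d{dW}\frac{\dot\sigma^2}{10}=\cos\theta-W .
\end{equation}
In particular $I$ changes by a factor less than $2$ on such a stretch.

Call a state a {\em peak} if $\dot\sigma=0$, $W>1$ and $\delta^2/2\le I\le4\delta^2$. At a peak $W=2+O(\delta^2)$ and $\ddot\sigma<0$, so $W$ starts to decrease. During this descent and the following ascent, if any, $\delta^2/4\le I\le8\delta^2$ and $\cos\theta=1-O(\delta^2)$. Thus $\dot\sigma^2$, as a function of $W$, can vanish only where $W=O(\delta^2)$ or $W=2+O(\delta^2)$. By \eqref{mon} these zeros are simple, so a zero with $W>0$ is reached in finite time. Let $I_{\rm out}$ be the limit of $I$ at the end of the descent. There are two cases.
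\begin{itemize}
\item {\em Escape.} The descent lasts forever and $W\to0$. Then $\lim h\ge0$, so $I_{\rm out}\le\delta^2$. We set $\tau=\infty$.
\item {\em Return.} $W$ reaches a minimum $W_m=O(\delta^2)$, and $I_{\rm out}=\delta^2+W_m-\frac12W_m^2>\delta^2$. Then $W$ rises to a maximum near $2$. We call this a {\em cycle} and denote its duration by $\tau$.
\end{itemize}
The extrema of $\sigma$ are nondegenerate. Hence $\tau$ is a continuous function from peaks to $(0,\infty]$.

During a cycle, \eqref{mon} shows that $\dot\sigma^2$ is comparable to $W-W_m$ for $W\le1$. For $W\ge1$ it is comparable to the distance from $W$ to the adjacent maximum. Since $dt=dW/(W\dot\sigma)$, we obtain, uniformly in $\delta$ and for $b\le3$,
\begin{equation}\label{cyc}
\tau\le CW_m^{-1/2},\qquad\int_{\{W\le b\}}W\,dt\le C\sqrt b,\qquad|I-\delta^2|\le2W .
\end{equation}
The last bound comes from integrating $dI/dW=O(\delta^2)$ from $W_m$. Choose $T_0=T_0(\delta)$ so that $\tau\ge T_0$ implies $W_m\le\delta^3$, and call such cycles {\em long}. A long cycle has $I=\delta^2(1+O(\delta))$ at its minimum, so it ends at a peak.

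\begin{lemma}\label{cycles}
For $\delta$ small enough the following hold.
\begin{enumerate}
\item[(a)] The integral of $W\cos\theta$ over any cycle is within $\eta\sqrt\gamma$ of $2\pi/\sqrt5$.
\item[(b)] If a long cycle ends with $\psi\equiv\psi_e$ modulo $2\pi$, the orbit then escapes. If it ends with $\psi\equiv\psi_r$, the orbit returns in a time less than $T_0$.
\item[(c)] There are $\omega_\delta>0$ and $C_\delta$ such that the increment of $\psi$ over any cycle is within $C_\delta$ of $\omega_\delta\tau$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Place the origin of time at either end of a cycle, or at a peak, and let $\delta\to0$. On each interval $[-T,T]$, $W$ tends to $W_0$, and $\theta/\delta$ differs by $o(1)$ in $C^1$ from the solution of \eqref{lin} with the same data. Both limits are uniform over these states. With the second bound in \eqref{cyc}, this proves (a).

For (b), let $I_{\rm in}$ be the value of $I$ at the preceding minimum. By \eqref{mon}, the parts of the ascent and descent outside $[-T,T]$ change $\log I$ by at most $2W_0(T)/\omega^2+o(1)$. Letting $\delta\to0$ and then $T\to\infty$, we find that $I_{\rm out}/I_{\rm in}$ tends uniformly to the value of $I^+/I^-$ at the given angle. Recall that $I_{\rm in}=\delta^2(1+O(\delta))$. At $\psi_e$ we get $I_{\rm out}<\delta^2$, which means escape. At $\psi_r$ we get $I_{\rm out}\ge(1+c')\delta^2$ with $c'>0$ fixed. The orbit then returns with $W_m\ge c'\delta^2>\delta^3$, so $\tau<T_0$.

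For (c), fix $\delta$ and put $I_0=\frac12\dot\theta^2+V$. By \eqref{mon}, $\frac23I\le I_0\le I$. Hence $(\theta,\dot\theta)$ stays in a compact annulus of periodic orbits of $\ddot\theta=-V'(\theta)$. On this annulus the angle variable $\phi$ and the frequency $\varpi(I_0)>0$ of that oscillator are smooth, and $\phi-\psi$ is bounded. By \eqref{two} and \eqref{cyc},
$$\dot\phi=\varpi(I_0)+O(W)=\varpi(\delta^2)+O(W).$$
Since $\int W\,dt\le C$ over a cycle, (c) holds with $\omega_\delta=\varpi(\delta^2)$.
\end{IEEEproof}

\subsection{Prescribing the pulses.}
We can now prove Theorem \ref{main}. Fix $\delta$ as in Lemma \ref{cycles}, and put $L=(6\pi+2C_\delta)/\omega_\delta$. Let $\mathcal J_0$ be the arc of peaks with $\theta=0$ and $\dot\theta>0$, parameterized by $I\in[\delta^2/2,4\delta^2]$. On the orbits starting from this arc $(\theta,\dot\theta)$ never vanishes, so $\psi$ lifts to a continuous real function of the initial point and of time. Write $\tau_j$ for the duration of the $j$th cycle, $\psi_j$ for the angle at its end, and $\psi_0$ for the initial angle.

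We construct nested compact arcs $\mathcal J_j$ on which:
\begin{enumerate}
\item[(i)] $\tau_i\in[T_i,T_i+L]$ for $1\le i\le j$;
\item[(ii)] $\psi_j$ varies by at most $2\pi$;
\item[(iii)] $\tau_{j+1}$ takes the value $\infty$ and a value less than $T_0$.
\end{enumerate}
The arc $\mathcal J_0$ qualifies. On it $\psi_0$ is constant, one end has $I_{\rm out}\le\delta^2/2$, and the other has $I_{\rm out}\ge2\delta^2$.

Given $\mathcal J_j$, use (iii) to choose a subarc that $\tau_{j+1}$ maps onto $[T_{j+1},T_{j+1}+L]$. By (ii) and Lemma \ref{cycles}(c), $\psi_{j+1}$ varies on this subarc by at least $\omega_\delta L-2\pi-2C_\delta=4\pi$. Its range thus contains an interval of length less than $2\pi$ whose ends are congruent to $\psi_e$ and $\psi_r$. Let $\mathcal J_{j+1}$ be a further subarc that $\psi_{j+1}$ maps onto this interval. Then (i) and (ii) hold, and (iii) follows from Lemma \ref{cycles}(b).

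A point of $\bigcap_j\mathcal J_j$ gives a solution of \eqref{top} with the prescribed cycles and with $n\cdot v=\cos\theta>0$. Theorem \ref{red} provides a solution of EPDiff with
$$Q(t,\xi)=\Big(\sqrt\gamma\,t-\frac1{\sqrt\gamma}\int_0^tW\cos\theta\,dt'\Big)\frac P{|P|}+O(1).$$
Divide the momenta by $\sqrt\gamma$. This makes $|P|=1$ and multiplies all times, including $T_0$ and $L$, by $\sqrt\gamma$. The integral term is $\mathcal D$, and Lemma \ref{cycles}(a) gives its increments. Theorem \ref{main} is proved.

\section{Periodic Solutions}\label{s:per}
\subsection{Smooth kernels.}
It suffices to work in a plane, with the restricted kernel. Landmark solutions are the geodesics of the smooth metric
$$|\dot Q|=\min\{\|u\|:u(Q_i)=\dot Q_i\text{ for all }i\}$$
on the space of unordered configurations of $N$ distinct points. Free homotopy classes of loops in this space are conjugacy classes of braids. We use two standard properties of a pseudo-Anosov braid \cite{FM}. None of its positive powers is a power, possibly zero, of the full twist. None of them preserves the isotopy class of a simple closed curve enclosing at least $2$ and at most $N-1$ points.

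Take a length-minimizing sequence of loops in such a class. Traverse each loop $N!$ times, at constant speed on $[0,1]$, so that every point returns to its starting position. The lengths are bounded by some $L_1$. By \eqref{rk}, along each loop a point moves by at most $L_1$, and a mutual distance changes by a factor at most $e^{L_1}$. Let $\rho$ be the least mutual distance at time $0$. We exclude three kinds of degeneration, passing to subsequences as needed.

Suppose that the diameter divided by $\rho$ tends to infinity. The points at distance $O(\rho)$ from a closest pair form a cluster of at least $2$ and at most $N-1$ points. Throughout the loop, the diameter of this cluster is negligible compared with its distance to the other points. A circle around it is then preserved by the braid, which is impossible. So all distances are comparable to $\rho$.

Suppose that $\rho\to\infty$. The points then move in disjoint discs and the braid is trivial, which is impossible.

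Suppose that $\rho\to0$. Let $u$ be the minimal velocity field, and solve $\dot\Phi=Du(Q_1)\Phi$ with $\Phi(0)=\mathrm{Id}$. The last bound in \eqref{rk} and Gronwall's inequality give
$$Q_i(t)-Q_1(t)=\Phi(t)\big(Q_i(0)-Q_1(0)\big)+o(\rho).$$
By the Arzel\`a--Ascoli theorem, the loops $(Q_i-Q_1)/\rho$ converge uniformly to a loop $\Phi_\infty(t)z_i$ of distinct points, with $\Phi_\infty(t)\in GL^+(2)$. They are eventually homotopic to it. If the $z_i$ span the plane, then $\Phi_\infty$ is a loop in $GL^+(2)$, which deformation retracts onto $SO(2)$. If they are collinear, $\Phi_\infty(t)$ acts on them as multiplication by a loop of nonzero complex numbers. In both cases the braid is a power of the full twist, which is impossible.

After translation, the minimizing sequence therefore stays in a compact set of configurations. A subsequence converges to a shortest loop in the class. This loop is a nonconstant closed geodesic, and its momentum $m$ is periodic.

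\subsection{Rough kernels.}
For the $H^s$ kernel with $s>d/2$, Hamilton's equations for distinct landmarks give
$$\frac d{dt}\sum_iQ_i\cdot p_i=\sum_{i,j}p_i\cdot p_j\,\Gamma(Q_i-Q_j),\qquad\Gamma=G-\tfrac12\,x\cdot\nabla G,\qquad\Gamma(0)=1 .$$
The function $\Gamma$ is continuous, with Fourier transform
$$\widehat\Gamma(k)=\Big(1+\frac d2-\frac{s|k|^2}{1+|k|^2}\Big)\widehat G(k).$$
This is positive when $s\le d/2+1$. Then $\sum_iQ_i\cdot p_i$ increases strictly along every nonconstant geodesic, so none is periodic. Theorem \ref{braid} is proved.

\section{Conclusions}\label{s:con}
Landmarks and outlines share their equations with solitons, but for the smooth kernels of CA they need not share their long-time behavior. Three landmarks can stay bound in a periodic motion. In three dimensions they can also merge into a wave with no mean velocity, and so can outlines and smooth momenta. Any classification of limiting states, as requested in \cite{MM}, must in three dimensions include every orbit of \eqref{top}. In particular, a merged cluster cannot always be replaced by a first order jet particle, because the error in its position can grow in proportion to time.

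Theorem \ref{main} is an existence result, and we do not claim that solutions without asymptotic velocity are typical. Its proof uses the spin of the top, which needs a third dimension. Whether planar landmarks always have asymptotic velocities is not decided here.

\end{document}
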